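\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\title{Energy bounds for spherical codes: the $600$-cell by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, needing no computer, that the $600$-cell is universally
optimal and that it is the only minimizer for strictly absolutely monotone
potentials. With the interpolation nodes in a suitable order, twelve of the
fifteen partial products in Newton's formula are settled by their
factorizations. The other three are settled by two nonnegative polynomials and
one table of small integers. We also give a short proof of the second level
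universal lower bound of Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova, and
remove two of its hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{code} is a finite subset $C$ of the unit sphere $\Sp^{n-1}\subset\R^n$.
A potential $h:[-1,1)\to\R$ assigns to it the \emph{energy}
\[ E_h(C):=\sum_{u,v\in C,\ u\ne v}h(\langle u,v\rangle), \]
and $\mathcal{E}_h(n,N)$ stands for the infimum of $E_h(C)$ over the codes with
$N$ points.

\begin{definition}
A potential $h\in C^m[-1,1)$ is \emph{absolutely monotone of order $m$} if
$h^{(j)}\ge0$ for $1\le j\le m$. It is \emph{(strictly) absolutely monotone} if
$h$ and all its derivatives are nonnegative (positive). A code is
\emph{universally optimal} if it attains $\mathcal{E}_h(n,N)$ for every
absolutely monotone $h$.
\end{definition}

Lower bounds for $\mathcal{E}_h(n,N)$ come from the linear programming method of
Delsarte and Yudin \cite{DGS,Y}. In \cite{Lift}, Boyvalenkov, Dragnev, Hardin,
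Saff, and Stoyanova carried their universal lower bound (ULB) \cite{ULB} to
polynomials of higher degree. They obtained a conditional second level bound
\cite[Theorem 3.16]{Lift} and, at the third level, the theorem that is our main
subject \cite[Theorem 5.2]{Lift}: \emph{the $120$ vertices of the $600$-cell
form a universally optimal code on $\Sp^3$, and for strictly absolutely monotone
$h$ every minimizer is isometric to it.}

Andreev \cite{A1,A2} treated the $600$-cell by linear programming for best
packing and for the Newton potential. Its universal optimality is due to Cohn
and Kumar \cite[Section 7]{CK}. Cohn and Woo \cite[Appendix C]{CW} simplified
their argument by considering the partial products in Newton's interpolation
formula one at a time, and \cite{Lift} follows the same route with polynomials
of degree $17$. All three proofs rest on computer algebra over
$\mathbb{Q}(\sqrt5)$. In \cite{Lift}, for example, a linear system is solved for
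each partial product of high degree, and the signs of all Gegenbauer
coefficients of sixteen polynomials are then checked by machine.

We keep the reduction to partial products, and the idea of correcting them by
multiples of the full product, from \cite{CW,Lift}. Three changes remove the
computer.
\begin{itemize}
\item The nodes are listed as the zeros of the Chebyshev polynomials
$U_1,U_2,U_4$, one polynomial after another, instead of increasingly. Every
partial product is then visibly positive definite, which settles those of degree
at most $11$.
\item In this order the three remaining products have at most one irrational
linear factor each. The inequality $(1+\sqrt5)/2>3/2$ removes it.
\item No linear systems are solved. Two fixed nonnegative polynomials with
integer coefficients correct all three products.
\end{itemize}
What remains is Table~\ref{tab}. Its entries are integers below $500$, and each
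is obtained from earlier ones by a few additions. The proof applies to all
absolutely monotone potentials of order $15$, and so covers the enlarged class
of \cite{Lift}, which is that of order $16$ (see \cite[Remark 5.2]{Pol}).
Uniqueness is proved directly, with no classification theorem. Like Cohn and Woo
we use degree $18$, so we do not revisit the description of the optimal
polynomials of degree $17$ in \cite[Theorem 5.3]{Lift}.

Section 2 collects the classical facts that we use. Section 3 treats the second
level ULB, where one determinant identity replaces the analysis of signed
measures in \cite{Lift}. Section 4, which does not depend on Section 3, contains
the proof for the $600$-cell.

\section{Preliminaries}

\subsection{Gegenbauer polynomials and moments}

Let $\mu$ be the probability measure on $[-1,1]$ proportional to
$(1-t^2)^{(n-3)/2}\,dt$, and let $P_i=P_i^{(n)}$ be its orthogonal polynomials,
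with $P_i(1)=1$. Their leading coefficients are positive. We write
$\mathcal{P}_m$ for the space of polynomials of degree at most $m$. A polynomial
$f=\sum f_iP_i$ is \emph{positive definite} if all $f_i\ge0$. Products of
positive definite polynomials are positive definite \cite{Gas}.

For every code $C$ the matrix $(P_i(\langle u,v\rangle))_{u,v\in C}$ is positive
semidefinite \cite{Sch}. Hence the \emph{moment}
\[ M_i(C):=\sum_{u,v\in C}P_i(\langle u,v\rangle) \]
is nonnegative, and if it vanishes, then so does every row sum of this matrix.
The code is a \emph{$\tau$-design} if $M_1(C)=\dots=M_\tau(C)=0$. In that case
\begin{equation}\label{design}
\sum_{v\in C}f(\langle u,v\rangle)=|C|f_0,\qquad u\in C,\ f\in\mathcal{P}_\tau .
\end{equation}

\subsection{Linear programming and quadrature}

For a polynomial $f$ and a code with $N$ points, the definitions give
\begin{equation}\label{moments}
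E_f(C)=N^2f_0-Nf(1)+\sum_{i\ge1}f_iM_i(C).
\end{equation}
Let $A_{n,h}$ consist of the polynomials $f$ with $f\le h$ on $[-1,1)$ and
$f_i\ge0$ for $i\ge1$. By \eqref{moments},
\begin{equation}\label{LP}
\mathcal{E}_h(n,N)\ge N^2f_0-Nf(1),\qquad f\in A_{n,h}.
\end{equation}
Following \cite{ULB}, we say that nodes $-1\le\beta_1<\dots<\beta_m<1$ and
weights $\theta_i>0$ form a \emph{$1/N$-quadrature rule exact on} a space
$\Lambda$ if
\begin{equation}\label{quad}
f_0=\int f\,d\mu=\frac{f(1)}N+\sum_{i=1}^m\theta_if(\beta_i),\qquad f\in\Lambda.
\end{equation}

\subsection{Hermite interpolation}

Let $t_1,\dots,t_m\in[-1,1)$ be listed \emph{in any order}, with repetitions
allowed. Their \emph{partial products} are $g_0:=1$ and
$g_j(t):=(t-t_1)\cdots(t-t_j)$. Newton's formula reads
\begin{equation}\label{newton}
h(t)=\sum_{j=0}^{m-1}c_jg_j(t)+h[t_1,\dots,t_m,t]\,g_m(t),\qquad
c_j:=h[t_1,\dots,t_{j+1}].
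\end{equation}
A divided difference of order $j$ equals $h^{(j)}(\xi)/j!$ for some $\xi$ in the
interval spanned by its nodes, and $\xi$ can be taken in the interior unless all
the nodes coincide (see \cite[Chapter 3]{D}). Therefore, if $h$ is absolutely
monotone of order $m$, then $c_1,\dots,c_{m-1}$ and $h[t_1,\dots,t_m,t]$ are
nonnegative. The freedom to choose the order is well known; for another use of
it in energy bounds see \cite{BCDG}.

\section{The second level ULB}

Fix $k\ge1$, and suppose that $\{(\beta_i,\theta_i)\}_{i=1}^{k+1}$, with
$\beta_1>-1$, is a $1/N$-quadrature rule exact on
\[ \Lambda:=\mathcal{P}_{2k-1}\oplus\operatorname{span}(P_{2k+2},P_{2k+3}). \]
Put $q_0:=1$ and $q_j(t):=(t-\beta_1)\cdots(t-\beta_j)$.

\subsection{Positive definiteness of the partial products}

The next lemma is a variant of \cite[Theorem 3.1]{CK}; see also \cite{MW} for a
related statement on matrices. We prove it by the classical device of writing an
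orthogonal coefficient as a positive combination of divided differences.

\begin{lemma}\label{qj}
The polynomials $q_0,q_1,\dots,q_k$ are positive definite.
\end{lemma}

\begin{proof}
Let $X:=\{\beta_1,\dots,\beta_{k+1},1\}$. We first show, by induction on $j$,
that the divided difference $q_j[S]$ is nonnegative for every nonempty
$S\subseteq X$. This is clear for $j=0$. Let $j\ge1$ and $s:=\max S$. If
$s\le\beta_j$, then $q_j$ vanishes on $S$. Otherwise Leibniz's rule, with
$q_{j-1}[\emptyset]:=0$, gives
\[ q_j[S]=(s-\beta_j)\,q_{j-1}[S]+q_{j-1}[S\setminus\{s\}]\ge0 . \]

The top coefficient $(q_j)_j$ is positive, so let $\ell<j\le k$. Put
$(p_0,\dots,p_\ell):=(P_0,\dots,P_{\ell-1},q_j)$. The matrix
$(\int p_aP_b\,d\mu)_{a,b=0}^{\ell}$ is triangular, and its determinant is a
positive multiple of $(q_j)_\ell$. The integrands have degree at most $2k-1$, so
the entries may be computed by \eqref{quad}. By the Cauchy--Binet formula the
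determinant equals
\[ \sum_{S\subseteq X,\ |S|=\ell+1}w(S)\,\det(p_a(s))_{a,\,s\in S}\,
\det(P_b(s))_{b,\,s\in S}, \]
where $w(S)>0$ is the product of the weights on $S$. Up to positive constants,
the last two determinants are $V(S)q_j[S]$ and $V(S)$, where $V(S)$ is the
Vandermonde determinant. Thus every term is nonnegative.
\end{proof}

\subsection{The bound}

We use two conditions from \cite{Lift}. The first is the determinant condition
of \cite[Lemma 3.4]{Lift}, restated.
\begin{itemize}
\item[(a)] No nonzero element of $\Lambda$ is divisible by $q_{k+1}^2$.
\end{itemize}
As $\dim\Lambda=2k+2$, it means that every differentiable $h$ has exactly one
interpolant $H_\Lambda(h)\in\Lambda$ with the same values and first derivatives
at $\beta_1,\dots,\beta_{k+1}$.
\begin{itemize}
\item[(b)] $H_\Lambda(g)\in A_{n,g}$ for $g=q_k^2$ and for $g=q_kq_{k+1}$.
\end{itemize}

\begin{theorem}\label{second}
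Assume {\rm(a)} and {\rm(b)}, and let $h$ be absolutely monotone of order
$2k+2$. Then $H_\Lambda(h)$ belongs to $\Lambda\cap A_{n,h}$, it is the only
maximizer of $N^2f_0-Nf(1)$ on this set, and
\[ \mathcal{E}_h(n,N)\ge N^2\sum_{i=1}^{k+1}\theta_ih(\beta_i). \]
\end{theorem}

\begin{proof}
Apply \eqref{newton} to the list
$\beta_1,\beta_1,\dots,\beta_{k+1},\beta_{k+1}$. For $j\le2k-1$ the partial
product $g_j=q_{\lfloor j/2\rfloor}q_{\lceil j/2\rceil}$ is its own interpolant,
and it is positive definite by Lemma~\ref{qj}. Condition (b) covers $g_{2k}$ and
$g_{2k+1}$, while $g_{2k+2}=q_{k+1}^2\ge0$. Hence
\[ H_\Lambda(h)=\sum_{j=0}^{2k+1}c_jH_\Lambda(g_j)\le\sum_{j=0}^{2k+1}c_jg_j\le h \]
and $H_\Lambda(h)\in A_{n,h}$. For any $f\in\Lambda\cap A_{n,h}$, \eqref{quad}
gives
\[ N^2f_0-Nf(1)=N^2\sum\theta_if(\beta_i)\le N^2\sum\theta_ih(\beta_i). \]
Equality holds exactly when $h-f$ vanishes at every $\beta_i$. These are
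interior points and $h-f\ge0$, so $h'-f'$ then vanishes there too, which means
that $f=H_\Lambda(h)$. The bound follows from \eqref{LP}.
\end{proof}

\begin{remark}
Condition (b) is not repeated in the statement of \cite[Theorem 3.16]{Lift}, but
the proof there uses it, through Corollary 3.5 and the direct verification
described after that corollary. We do not claim to remove it. The two further
hypotheses of that theorem are that $q_{k+1}$ has nonnegative coefficients in
the adjacent Jacobi basis, and that the inequalities of \cite[Lemma 3.7]{Lift}
hold. Lemma~\ref{qj} makes both unnecessary.
\end{remark}

\section{Universal optimality of the $600$-cell}

Let $W\subset\Sp^3$ be the vertex set of the regular $600$-cell. Seen from any
vertex, the $120$ vertices are distributed as follows \cite{Cox}.
\begin{equation}\label{dist}
\begin{array}{c|ccccccccc}
\text{angle}&0&\pi/5&\pi/3&2\pi/5&\pi/2&3\pi/5&2\pi/3&4\pi/5&\pi\\ \hline
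\text{number}&1&12&20&12&30&12&20&12&1
\end{array}
\end{equation}

\begin{theorem}\label{main}
Let $h$ be absolutely monotone of order $15$, and let $C\subset\Sp^3$ have $120$
points. Then $E_h(C)\ge E_h(W)$; in particular, $W$ is universally optimal. If
moreover $h^{(11)}>0$ on $(-1,1)$, as it is for strictly absolutely monotone
$h$, then equality holds only when $C$ is isometric to $W$.
\end{theorem}

Functions of $t=\cos\alpha$ will be written in the variable $x:=2t\in[-2,2]$.
With $\varphi:=(1+\sqrt5)/2$ and $\psi:=\varphi-1=1/\varphi$, the inner products
of distinct points of $W$ correspond to the eight \emph{nodes}
\[ x=-2,\ 0,\ \pm1,\ \pm\psi,\ \pm\varphi . \]
For $n=4$ we have $(i+1)P_i=U_i:=\sin((i+1)\alpha)/\sin\alpha$. In particular,
\[ U_1=x,\qquad U_2=x^2-1,\qquad U_4=(x^2+x-1)(x^2-x-1). \]
We denote by $[f]_i$ the coefficient of $U_i$ in a polynomial $f$.

\subsection{The moments of the $600$-cell}

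The following fact is well known (see \cite[Section 7]{CK}). Its proof is the
classical count of the invariants of the icosahedral group.

\begin{lemma}\label{index}
We have $M_i(W)=0$ for $1\le i\le19$, $i\ne12$.
\end{lemma}

\begin{proof}
For odd $i$ this follows from the symmetry of \eqref{dist}. The function
$U_{2l}=\sum_{|j|\le l}\cos2j\alpha$ has period $\pi$, and its sum over
$\alpha=0,\pi/m,\dots,(m-1)\pi/m$ is $\sigma_m:=m(2\lfloor l/m\rfloor+1)$. Its
sum over the distribution \eqref{dist} is therefore
\[ 30\sigma_2+20\sigma_3+12\sigma_5-60\sigma_1
=120\bigl(1+\lfloor l/2\rfloor+\lfloor l/3\rfloor+\lfloor l/5\rfloor-l\bigr), \]
which vanishes for $l=1,2,3,4,5,7,8,9$.
\end{proof}

From now on we fix a $120$-point code $C\subset\Sp^3$ and consider the linear
functional
\[ \Delta(f):=E_f(C)-E_f(W). \]
By \eqref{moments} and Lemma~\ref{index},
\begin{equation}\label{DU}
\Delta(1)=0,\qquad \Delta(U_i)=(i+1)M_i(C)\ge0\quad(1\le i\le19,\ i\ne12).
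\end{equation}
Thus $\Delta(f)\ge0$ in each of the following cases:
\begin{itemize}
\item[(I)] $f$ is positive definite, $\deg f\le19$, and $[f]_{12}=0$;
\item[(II)] $f$ is nonnegative and vanishes at the eight nodes, so that
$E_f(C)\ge0=E_f(W)$.
\end{itemize}

\subsection{The partial products}

We list the node $-2$ first, and then the zeros of $U_1,U_1,U_2,U_2,U_4,U_4$:
\begin{equation}\label{order}
-2;\quad 0;\quad 0;\quad -1,1;\quad -1,1;\quad
-\varphi,\psi,-\psi,\varphi;\quad -\varphi,\psi,-\psi,\varphi .
\end{equation}
Let $g_0,\dots,g_{15}$ be the partial products, taken monic in $x$. This only
changes the coefficients in \eqref{newton} by positive factors. Observe that
\[ (x+1)(x-1)=U_2,\qquad (x+\varphi)(x-\psi)=x^2+x-1=U_1+U_2 . \]
So each $g_j$ is a product of factors of the forms $U_2$, $U_1+U_2$, $U_4$, and
$x+c$ with $c\ge0$. Hence \emph{every $g_j$ is positive definite}. The last five
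are
\begin{gather*}
g_{11}=Z:=(x+2)U_1^2U_2^2U_4,\qquad g_{12}=(x+\varphi)Z,\qquad
g_{13}=B:=(x^2+x-1)Z,\\
g_{14}=(x+\psi)B,\qquad g_{15}=G:=(x^2-x-1)B=(x+2)(U_1U_2U_4)^2 .
\end{gather*}
The polynomial $G$ is nonnegative on $[-2,2]$, and its zeros are the eight
nodes.

\begin{lemma}\label{key}
We have $\Delta(g_j)\ge0$ for $0\le j\le14$.
\end{lemma}

\begin{proof}
For $j\le11$ this is case (I). Since $\varphi>3/2$ and
\[ g_{12}=\tfrac12(2x+3)Z+(\varphi-\tfrac32)Z,\qquad
g_{14}=\tfrac12(2x+1)B+(\varphi-\tfrac32)B, \]
it remains to show that $\Delta$ is nonnegative on $(2x+3)Z$, $B$, and
$(2x+1)B$. Put
\[ Y:=(5-x^2)G,\qquad R_1:=(x+2)Y,\qquad R_2:=(x+1)Y+2G . \]
Clearly $R_1$ falls under (II). So does $R_2$, because
\[ 4R_2=\bigl((2-x)(2x+3)^2+5(x+2)\bigr)G . \]
It is therefore enough to show that the polynomials
\[ F_1:=15(2x+3)Z-2R_1,\qquad F_2:=11B-R_2,\qquad F_3:=11(2x+1)B-7R_2, \]
which have degree $18$, fall under (I).

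As $x=2\cos\alpha$ and $x^2-2=2\cos2\alpha$, multiplication acts on coefficients
by
\begin{equation}\label{rule}
[xf]_i=[f]_{i-1}+[f]_{i+1},\qquad [(x^2-2)f]_i=[f]_{i-2}+[f]_{i+2},
\end{equation}
where $[f]_{-1}:=0$ and $[f]_{-2}:=-[f]_0$. For instance, multiplication by
$x^2+x-1$ adds five consecutive coefficients, and multiplication by $x^2-x-1$
adds them with alternating signs. Starting from $U_4$ we find
\begin{align*}
U_2^2U_4&=U_0+2U_2+3U_4+2U_6+U_8,\\
U_1^2U_2^2U_4&=3U_0+8U_2+10U_4+8U_6+4U_8+U_{10}.
\end{align*}
Multiplying by $x+2$ gives the column $Z$ of Table~\ref{tab}. Each further
column follows from earlier ones by its definition and \eqref{rule}.

\begin{table}[ht]
\caption{The coefficients $[f]_i$; blank entries are zero. The last line is the
check sum $\sum_i(i+1)[f]_i$, which must equal the value of $f$ at $x=2$.}
\label{tab}
\centering
$\begin{array}{r|rrrr|rr|rr}
i&Z&(2x+3)Z&B&(2x+1)B&G&Y&R_1&R_2\\ \hline
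0&6&40&27&129&20&28&105&117\\
1&11&77&51&247&36&49&196&219\\
2&16&106&71&339&52&70&266&300\\
3&18&126&83&401&59&77&308&349\\
4&20&132&88&422&66&84&324&372\\
5&18&126&84&408&64&79&316&365\\
6&16&108&74&360&62&74&289&339\\
7&12&84&59&293&54&62&248&294\\
8&8&58&43&217&46&50&198&240\\
9&5&35&28&146&36&36&144&180\\
10&2&18&16&88&26&22&92&122\\ \hline
11&1&7&8&46&18&12&48&72\\
12&&2&3&21&10&2&15&33\\
13&&&1&7&6&-1&-4&9\\ \hline
14&&&&2&2&-4&-12&-4\\
15&&&&&1&-3&-12&-7\\
16&&&&&&-2&-8&-6\\
17&&&&&&-1&-4&-3\\
18&&&&&&&-1&-1\\ \hline
&720&5040&3600&18000&3600&3600&14400&18000
\end{array}$
\end{table}

In the rows $i\le10$ we have
\[ [R_1]_i\le6\,[(2x+3)Z]_i,\qquad [R_2]_i\le8\,[B]_i,\qquad
[R_2]_i\le\tfrac32\,[(2x+1)B]_i, \]
so these coefficients of $F_1,F_2,F_3$ are positive. The same holds in the rows
$i\ge14$, where the entries of $R_1$ and $R_2$ are negative. For $i=11,12,13$
the coefficients are
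\[ F_1:\ 9,\,0,\,8;\qquad F_2:\ 16,\,0,\,2;\qquad F_3:\ 2,\,0,\,14 . \]
Thus $F_1,F_2,F_3$ are positive definite and have no $U_{12}$ term.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
Newton's formula \eqref{newton} for the list \eqref{order} gives
$h=\sum_{j=0}^{14}c_jg_j+r$, where $c_1,\dots,c_{14}\ge0$ and $r$ is $G$ times a
nonnegative function. So $r$ falls under (II), and by Lemma~\ref{key} every term
on the right of
\begin{equation}\label{sum}
E_h(C)-E_h(W)=\sum_{j=1}^{14}c_j\Delta(g_j)+\Delta(r)
\end{equation}
is nonnegative.
\end{proof}

\subsection{The case of equality}

We shall see that a minimizer is an $11$-design. Boyvalenkov and Danev \cite{BD}
proved that $W$ is the only $11$-design with $120$ points on $\Sp^3$. With
Table~\ref{tab} at hand a proof of this is short, so we include one.

\begin{proof}[Proof of the uniqueness in Theorem~\ref{main}]
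Suppose that $h^{(11)}>0$ on $(-1,1)$ and $E_h(C)=E_h(W)$. Then $c_{11}>0$, and
\eqref{sum} forces $\Delta(Z)=0$. Since $[Z]_i>0$ for $i\le11$, it follows from
\eqref{DU} that $C$ is an $11$-design.

Consider $f:=5Y-G=(24-5x^2)G$. The table shows that $[f]_{12}=0$ and
$[f]_i\le0$ for $i>12$. Hence $E_f(C)=\Delta(f)\le0$ by \eqref{DU}. But $f$ is
positive on $[-2,2]$ except at the nodes, where it vanishes. So only the angles
in \eqref{dist} occur in $C$.

Call two points \emph{neighbors} if their angle is $\pi/5$, and call three mutual
neighbors a \emph{triangle}. Apply \eqref{design}, for both $C$ and $W$, to a
polynomial of degree $8$ that vanishes at $x=2$ and at all nodes except
$\varphi$. This shows that every $u\in C$ has $12$ neighbors. Write them as
$u\cos\frac\pi5+a\sin\frac\pi5$, where the \emph{directions} $a$ are unit vectors
in $u^\perp\cong\R^3$. The angle between two neighbors of $u$ is at most
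$2\pi/5$, so it is $\pi/5$, $\pi/3$, or $2\pi/5$. Since
$\cos^2\frac\pi5=(3+\sqrt5)/8$, their directions have inner product $1/\sqrt5$,
$-1/\sqrt5$, or $-1$, respectively.

Take any two directions $a$ and $b\ne\pm a$. The vectors of $u^\perp$ having
inner product $\pm1/\sqrt5$ with each of $a$ and $b$ form four lines, so at most
eight of them are unit vectors. The twelve directions must therefore be these
eight together with $\pm a$ and $\pm b$. This has two consequences, valid in $W$
as well as in $C$. First, any two neighbors lie in a triangle, because one of
$\pm b$ has inner product $1/\sqrt5$ with $a$. Second, a triangle containing $u$
determines all the neighbors of $u$.

Now move $C$ by an isometry so that it shares a triangle with $W$. If $u$ lies in
a common triangle, then $u$ has the same neighbors in $C$ and in $W$, and each of
them again lies in a common triangle. The neighbor graph of $W$ is the edge graph
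of a convex polytope, so it is connected. Hence $W\subseteq C$, and $C=W$.
\end{proof}

\end{document}
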